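\documentclass{amsart}
\usepackage{amssymb, amsmath}

\def\id{\operatorname{Id}}
\def\JJ{\mathcal{J}}
\def\BB{\mathcal{B}}
\def\TT{\mathcal{T}}
\def\RR{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Jordan normal forms of Osserman metrics]
{Jordan normal forms of Osserman metrics: realization and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In signature $(n,n)$, every Jordan normal form with the eigenvalues of para-complex
projective space is that of a Jacobi operator of an Osserman metric. Osserman metrics
with non-nilpotent, non-diagonalizable Jacobi operators exist in signature $(p,q)$
exactly when $p,q\ge2$. On the other hand, in all but finitely many dimensions, an
Osserman manifold with diagonalizable Jacobi operators is locally symmetric; so, in
particular, is a Jordan-Osserman manifold of non-neutral signature.
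\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a pseudo-Riemannian manifold of signature $(p,q)$ and dimension
$m=p+q\ge3$. Let $R(X,Y):=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and let
$\JJ(X)Y:=R(Y,X)X$ be the Jacobi operator of a non-null vector $X$. One calls $(M,g)$
\emph{Osserman} when the characteristic polynomial of $\JJ$ is constant on each of the
bundles $S^+$ and $S^-$ of unit spacelike and unit timelike vectors. Since $\JJ(X)$ is
polynomial in $X$, the eigenvalues of $\JJ(X)/g(X,X)$ are then the same for all non-null
$X$. When the Jordan normal form of $\JJ$ is constant on $S^+$ and on $S^-$, one calls
$(M,g)$ \emph{Jordan-Osserman}.

Riemannian Osserman manifolds with $m\ne16$ are locally symmetric \cite{Chi,Ni1,Ni2}, and
Lorentzian ones have constant curvature \cite{BBG,GKVa}. For algebraic curvature tensors
of higher signature, Gilkey and Ivanova \cite{GI1,GI2} proved two contrasting results. If
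$p\ne q$, the Jacobi operators of a Jordan-Osserman tensor are diagonalizable. If $A$ is
any $r\times r$ matrix and $2^r$ divides $n$, some tensor of signature $(n,n)$ has
$\JJ(X)$ conjugate to $A\oplus0$ for all $X\in S^+$.

Metrics are harder to find than tensors. Osserman metrics with non-nilpotent,
non-diagonalizable Jacobi operators were constructed in signature $(2,2)$ in
\cite{DGV,De}, and in signature $(3,3)$ in \cite{RiEx}. Calvi\~no-Louzao,
Garc\'{\i}a-R\'{\i}o, Gilkey and V\'azquez-Lorenzo \cite{CGGV} then obtained them in every
signature $(n,n)$ with $n\ge3$. We know of no stronger existence result.

In this paper we determine \emph{all the normal forms which occur with the eigenvalues of
the examples in \cite{CGGV}, and all the signatures in which non-nilpotent,
non-diagonalizable examples exist}. We then show that Jordan-Osserman metrics are far
more rigid than Jordan-Osserman tensors.

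\subsection{Modified Riemannian extensions}
Let $D$ be a torsion-free connection on a manifold $M$ of dimension $n\ge2$, with
Christoffel symbols $\Gamma$ and Jacobi operator $\JJ_D$. Let $\Phi$ be a symmetric
$2$-tensor on $M$, let $\sigma:T^*M\to M$ be the projection, and write a covector as
$y=y_idx^i$. Repeated indices are summed, and
$\alpha\circ\beta:=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$. The following metric
of signature $(n,n)$ on $T^*M$ was introduced in \cite{RiEx}:
$$
g_{D,\Phi}:=2\,dx^i\circ dy_i+\{y_iy_j-2y_l\Gamma_{ij}{}^l+\Phi_{ij}\}\,dx^i\circ dx^j\,.
$$
By \cite[Theorem 1.2]{CGGV}, it is Osserman if $\Phi=0$ and all the $\JJ_D(a)$ are
nilpotent. We replace this sufficient condition by a criterion.

\begin{theorem}\label{thm-1.1}
The metric $g_{D,\Phi}$ is Osserman if and only if, for all $P\in M$ and
$0\ne a\in T_PM$, the only eigenvalue of $\JJ_D(a)$ on $T_PM/\RR a$ is
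$\frac14\Phi(a,a)$. Its eigenvalues on $S^\pm$ are then $\pm(0,1,\frac14)$, with
multiplicities $(1,1,2n-2)$.
\end{theorem}

An operator with these eigenvalues on $S^+$ is conjugate to
$0\oplus1\oplus(\frac14\id+N)$ with $N$ nilpotent. The forms exhibited in
\cite[Theorem 1.4]{CGGV} have $N=U\oplus U^t$, so their Jordan blocks come in equal pairs
and have size at most $n-1$. In fact there is no restriction on $N$; it may even be a
single block of size $2n-2$.

\begin{theorem}\label{thm-1.2}
For each $n\ge2$ there is an Osserman metric of signature $(n,n)$ on $\RR^{2n}$ with the
following property. For every nilpotent $(2n-2)\times(2n-2)$ matrix $N$, there is
$X\in S^+$ such that $\JJ(X)$ is conjugate to $0\oplus1\oplus(\frac14\id+N)$.
\end{theorem}

\subsection{Arbitrary signature}
Neutral signature is not needed. The next examples come from applying the classical
exponential warping to nilpotent plane waves like those of \cite{FG}.

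\begin{theorem}\label{thm-1.3}
\ \begin{enumerate}
\item Let $A$ be a nilpotent self-adjoint operator on a space of signature $(p-1,q-2)$.
There is a homogeneous Osserman manifold of signature $(p,q)$ such that, for non-null $X$
outside a hyperplane in each tangent space, $\JJ(X)$ is conjugate on $X^\perp$ to
$-g(X,X)\id+(A\oplus0)$.
\item An Osserman metric of signature $(p,q)$ having a Jacobi operator which is neither
nilpotent nor diagonalizable exists if and only if $p\ge2$ and $q\ge2$.
\end{enumerate}
\end{theorem}

\subsection{Jordan-Osserman manifolds}
In these examples the normal form varies with $X$, and the eigenvalues are those of a
rank-one symmetric space. A full geometric version of the Gilkey--Ivanova construction
would provide a constant normal form with arbitrary eigenvalues. This is impossible.

\begin{theorem}\label{thm-1.4}
Let $(M,g)$ be Jordan-Osserman of signature $(p,q)$, let $\kappa\in\RR$, and let $r$ be
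the rank of $\JJ(X)-\kappa g(X,X)\id$ on $X^\perp$ for non-null $X$. Assume that
\begin{equation}\label{eqn-1}
\max(p,q)\ge4r\quad\text{and}\quad\max(p,q)>\textstyle\frac12r(r+1)\,.
\end{equation}
\begin{enumerate}
\item Every eigenvalue of $\JJ(X)/g(X,X)$ on $X^\perp$ equals $\kappa$ or $4\kappa$.
\item If the Jacobi operators are diagonalizable, then $(M,g)$ is locally symmetric.
\item If $\kappa\ne0$ and $(M,g)$ is geodesically complete, then the Jacobi operators are
diagonalizable.
\end{enumerate}
\end{theorem}

For instance, let $A$ be a non-nilpotent $r\times r$ matrix with $r\ge4$, and let $2^r$
divide $n$. Taking $\kappa=0$, we see that the normal form $A\oplus0$, although realized
by a curvature tensor of signature $(n,n)$, is realized by no Jordan-Osserman manifold of
that signature.

In the diagonalizable case, Condition (\ref{eqn-1}) almost always holds for topological
reasons. We obtain an indefinite version of the theorem of Chi and Nikolayevsky. For
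earlier results of this kind see \cite{BBR}, which treats dimension four, and \cite{GKV},
which treats two eigenvalues under further hypotheses.

\begin{theorem}\label{thm-1.5}
Let $m\notin\{4,6,8,12,16,20,24,32,40,48,56,64,128,256\}$.
\begin{enumerate}
\item An $m$-dimensional Osserman manifold of any signature whose Jacobi operators are
diagonalizable over $\mathbb{C}$ is locally symmetric.
\item An $m$-dimensional Jordan-Osserman manifold with $p\ne q$ is locally symmetric.
\end{enumerate}
\end{theorem}

The hypothesis $p\ne q$ is needed in Assertion (2), by the nilpotent examples of
\cite{GIZ}. We do not treat the excluded dimensions. Nor do we decide whether an Osserman
manifold outside the scope of Theorem \ref{thm-1.4} can have eigenvalues other than those
of a flat or rank-one symmetric space.

The paper is organized as follows. Theorem \ref{thm-1.1} is proved in Section
\ref{sect-2}. Section \ref{sect-3} contains the examples for Theorems \ref{thm-1.2} and
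\ref{thm-1.3}. Section \ref{sect-4} is devoted to Theorems \ref{thm-1.4} and
\ref{thm-1.5}.

\section{The characteristic polynomial}\label{sect-2}

Let $g=g_{D,\Phi}$. We write $(a,\xi)$ for the vector
$a^i\partial_{x^i}+\xi_i\partial_{y_i}$, and regard $\xi$ as a covector on $M$.

\begin{lemma}\label{lem-2.1}
Choose coordinates with $\Gamma(P)=0$. If $X=(a,\xi)$ and $Y=(u,w)$ are tangent vectors at
$y\in T_P^*M$, then
$$
\textstyle\sigma_*\JJ(X)Y=\JJ_D(a)u+\frac14\{g(X,X)-\Phi(a,a)\}u
+\{\frac12\xi(u)-w(a)-\frac14y(a)y(u)\}a\,.
$$
\end{lemma}

\begin{proof}
For coordinate vector fields $Z,W$, the Koszul formula gives
$$\textstyle dx^l(\nabla_ZW)=g(\nabla_ZW,\partial_{y_l})=-\frac12\partial_{y_l}g(Z,W)\,.$$
Thus $\sigma_*$ intertwines $\nabla$ with the connection $\sigma^*D+\vartheta$ on
$\sigma^*TM$, where
$$\textstyle\vartheta(Z)b:=-\frac12\{y(\sigma_*Z)b+y(b)\sigma_*Z\}\,.$$
Extend $X$ and $Y$ with constant coefficients. Since $\Gamma(P)=0$,
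$$\sigma_*R(Y,X)X=\JJ_D(a)u+Y(\vartheta(X))a-X(\vartheta(Y))a
+[\vartheta(Y),\vartheta(X)]a\,.$$
The last three terms, with their signs, are
$$\textstyle-w(a)a,\qquad\frac12\{\xi(u)a+\xi(a)u\},\qquad\frac14y(a)\{y(a)u-y(u)a\}\,.$$
It remains to substitute $g(X,X)=2\xi(a)+y(a)^2+\Phi(a,a)$.
\end{proof}

\medbreak\noindent{\it Proof of Theorem \ref{thm-1.1}}.
Let $\varepsilon:=g(X,X)\ne0$. The space $\mathcal{Y}:=\ker\sigma_*$ is totally null, so
$a:=\sigma_*X\ne0$. For $Y=(0,w)\in\mathcal{Y}$ we have $w(a)=g(X,Y)$, and Lemma
\ref{lem-2.1} gives
$$\JJ(X)Y=-g(X,Y)X+Y'\quad\text{with}\quad Y'\in\mathcal{Y}\,.$$
Hence $\JJ(X)$ preserves $\mathcal{U}:=\mathcal{Y}\oplus\RR X$, and therefore also
$\mathcal{U}^\perp=\mathcal{Y}\cap X^\perp$. As $\JJ(X)Y\perp X$, we have
$Y'-\varepsilon Y\in\mathcal{U}^\perp$. The eigenvalues on the plane
$\mathcal{U}/\mathcal{U}^\perp$ are thus $0$ and $\varepsilon$.

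The quotient of the tangent space by $\mathcal{U}$ is $T_PM/\RR a$. By Lemma
\ref{lem-2.1}, the operator induced there is $\frac14\varepsilon\id+C(a)$, where
$C(a):=\JJ_D(a)-\frac14\Phi(a,a)\id$. The metric identifies $\mathcal{U}^\perp$ with the
dual of this quotient, and $\JJ(X)$ acts on it by the transpose. Consequently
$$
\textstyle\det(t\id-\JJ(X))=t\,(t-\varepsilon)\,
\det\{(t-\frac14\varepsilon)\id-C(a)\}^2\,.
$$
If every $C(a)$ is nilpotent, then $g$ is Osserman with the stated eigenvalues.
Conversely, let $\lambda$ be an eigenvalue of $C(a)$. For each $c\ne0$ there is $X\in S^+$
with $\sigma_*X=ca$, and $\frac14+c^2\lambda$ is an eigenvalue of $\JJ(X)$. If $g$ is
Osserman, this forces $\lambda=0$.\qed

\section{Examples}\label{sect-3}

Let $k:=n-1$. Use coordinates $(x^0,z^1,\dots,z^k)$ on $M=\RR^n$ and fiber coordinates
$(y_0,y)$, where from now on $y=(y_1,\dots,y_k)$. Given $F:M\to\RR^k$ and $f:M\to\RR$, let
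the only non-zero Christoffel symbols of $D$ be $\Gamma_{00}{}^b=F^b$ for $1\le b\le k$,
and let $\Phi:=4f\,dx^0\circ dx^0$. Up to skew-symmetry, the only non-zero curvatures of
$D$ are
$$R^D(\partial_{z^c},\partial_{x^0})\partial_{x^0}=(\partial_{z^c}F^b)\,\partial_{z^b}\,.$$
So $\JJ_D(a)$ acts on $T_PM/\RR a$ as $(a^0)^2d_zF$. Call $(F,f)$ \emph{admissible} if
$d_zF-f\id$ is nilpotent everywhere. In that case $g=g_{D,\Phi}$ is Osserman by Theorem
\ref{thm-1.1}.

For an endomorphism $U$ and a symmetric bilinear form $S$ on $\RR^k$, define an operator
on $\RR^k\oplus(\RR^k)^*$ by
$$N(U,S):=\begin{pmatrix}U&0\\S&U^t\end{pmatrix}.$$

\begin{lemma}\label{lem-3.1}
Let $(F,f)$ be admissible and independent of $x^0$, and assume that $F$, $f$ and $df$
vanish at $z=0$. Let $Q\in T^*M$ have $z=0$, $y_0=0$, and $y$ arbitrary. Then
$X:=\partial_{x^0}+\frac12\partial_{y_0}$ is a unit spacelike vector at $Q$, and $\JJ(X)$
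is conjugate to $0\oplus1\oplus(\frac14\id+N(U,S))$, where
$$
U=dF(0),\qquad S(u,u)=y\big(d^2F(0)(u,u)\big)+y(u)\,y(Uu)-2\,d^2f(0)(u,u)\,.
$$
\end{lemma}

\begin{proof}
With $\eta:=y_0dx^0+y_bdz^b$ and $\Theta:=4f-2y(F)$, we have
$$g=2\,dx^0\circ dy_0+2\,dz^b\circ dy_b+\eta\circ\eta+\Theta\,dx^0\circ dx^0\,.$$
Let $Y=u^b\partial_{z^b}+w_b\partial_{y_b}$ have constant coefficients. Then
$$g(X,X)=1+y_0^2+\Theta,\quad g(X,Y)=y_0\,y(u),\quad g(Y,Y)=2w(u)+y(u)^2\,.$$
At $Q$ the vectors $Y$ fill the non-degenerate space
$\Sigma:=\{X,\partial_{y_0}\}^\perp$. Lemma \ref{lem-2.1} shows that
$g(\JJ(X)Y,\partial_{y_0})=dx^0(\JJ(X)Y)=0$, so $\JJ(X)$ preserves $\Sigma$.

The Koszul formula gives, at $Q$,
\begin{align*}
g(\nabla_XY,\cdot)&=\textstyle\frac12\{\frac12y(u)+Y\Theta\}dx^0-\frac12y(u)\,dy_0,\\
g(\nabla_XX,\cdot)&=\textstyle\frac12\{y_b-\partial_{z^b}\Theta\}dz^b,\\
g(\nabla_YY,\cdot)&=\{w(u)y_b+y(u)w_b\}dz^b-y(u)u^bdy_b\,.
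\end{align*}
The covectors $dx^0,dz^b$ span a totally null space and are dual to $dy_0,dy_b$; moreover
$dy_0$ is null at $Q$. Therefore
\begin{align*}
g(\JJ(X)Y,Y)&=\textstyle XYg(X,Y)-\frac12YYg(X,X)-\frac12XXg(Y,Y)\\
&\qquad+g(\nabla_XY,\nabla_XY)-g(\nabla_XX,\nabla_YY)\\
&=\textstyle\frac12w(u)-\frac12YY\Theta-\frac12y(u)\{\frac12y(u)+Y\Theta\}
+\frac12y(u)\{y(u)-Y\Theta\}\\
&=\textstyle\frac14g(Y,Y)-\frac12YY\Theta-y(u)\,Y\Theta\,.
\end{align*}
Here $Y\Theta=-2y(Uu)$ and $YY\Theta=4d^2f(u,u)-4w(Uu)-2y(d^2F(u,u))$. Setting
$\tilde w:=w+\frac12y(u)y$, we obtain
$$\textstyle g(Y,Y)=2\tilde w(u),\qquad
g(\JJ(X)Y,Y)-\frac14g(Y,Y)=2\tilde w(Uu)+S(u,u)\,.$$
Thus $\JJ(X)=\frac14\id+N(U,S)$ in the coordinates $(u,\tilde w)$ on $\Sigma$. Since $U$
is nilpotent, Theorem \ref{thm-1.1} shows that the eigenvalues on $\Sigma^\perp$ are $0$
and $1$.
\end{proof}

The \emph{type} of a nilpotent operator is the partition formed by the sizes of its Jordan
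blocks. Let $e_1,\dots,e_j$ be the standard basis of $\RR^j$, with dual basis
$e^1,\dots,e^j$. Define $U_j$ by $(U_jz)^b=z^{b+1}$. Throughout, $z^b$, $u^b$ and $e^b$
are read as $0$ for $b>j$.

\begin{lemma}\label{lem-3.2}
\ \begin{enumerate}
\item Let $l\in\{0,\dots,j-1\}$ be least such that $\sum_{b+c=l+2}S(e_b,e_c)\ne0$, and
let $l=j$ if there is no such index. Then $N(U_j,S)$ has type $(2j-l,l)$.
\item Every partition of an even number is the type of some $N(U,S)$ with $U$ nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=N(U_j,S)$. The vectors $e_j$ and $e^1$ generate the space under $N$, so there are
at most two blocks. We have $Ne^b=e^{b+1}$ and
$$N^je_j=\sum_{c=1}^j(U_j^t)^{c-1}SU_j^{j-c}e_j=\sum_{b,c}S(e_b,e_c)\,e^{b+c-1}\,.$$
So the larger block has size $j+(j-l)$, which proves Assertion (1). All values
$0\le l\le j$ can be attained. For Assertion (2), group the odd parts in pairs, leave each
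even part by itself, and take a direct sum.
\end{proof}

The difficulty is that admissibility restricts the second derivatives of $F$, so $S$
cannot be prescribed freely in Lemma \ref{lem-3.1}.

\medbreak\noindent{\it Proof of Theorem \ref{thm-1.2}}.
We first find, for each partition $\lambda$ of $2k$, data $(F,f,y)$ as in Lemma
\ref{lem-3.1} for which $N(U,S)$ has type $\lambda$.

\smallbreak\noindent{\bf Case 1: one part.} Let $f:=(z^1)^2$ and
$F^b:=z^{b+1}+A_b(z^1)$, where the polynomials $A_b$ are determined by $A_b(0)=0$ and
$$t^k-A_1't^{k-1}-\dots-A_k'=(t-f)^k\,.$$
Then $dF$ is a companion matrix with characteristic polynomial $(t-f)^k$, so $(F,f)$ is
admissible. For $y=0$ we get $U=U_k$ and $S(u,u)=-4(u^1)^2$. The type is $(2k)$.

\smallbreak\noindent{\bf Case 2: two parts.} Write $\lambda=(2j-l,l)$ with $1\le l\le j$.
We take $f=0$. In each instance below $U=U_j$ and $y\ne0$, and Lemma \ref{lem-3.2} gives
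the required type.
\begin{itemize}
\item If $l=j$, take $F=U_jz$ and $y=e^j$. Then $S=0$.
\item If $l=2i-1<j$, take $F=U_jz$ and $y=e^i$. Then $S(u,u)=u^iu^{i+1}$.
\item If $l=2i<j$, then $i+2\le j$. Put $v:=z^{i+1}-(z^i)^2$ and
$$F^i:=v,\qquad F^{i+1}:=z^{i+2}+2z^iv,\qquad F^{i+2}:=z^{i+3}-v^2,$$
with $F^b:=z^{b+1}$ for the other $b$. Take $y=e^{i+2}$. Then
$S(u,u)=-2(u^{i+1})^2+u^{i+2}u^{i+3}$.
\end{itemize}
The last map is built from van den Essen's map with nilpotent Jacobian
\cite[Chapter 7]{vdE}. Its differential is block triangular, and the only non-zero
diagonal block is
$$
\begin{pmatrix}-2z^i&1&0\\2v-4(z^i)^2&2z^i&1\\4z^iv&-2v&0\end{pmatrix}.
$$
This has characteristic polynomial $t^3$, so $(F,0)$ is admissible.

\smallbreak\noindent{\bf Case 3: at least three parts.} Two of the parts have the same
parity. Realize them on $\RR^j$ by data $(F_1,0,y)$ from Case 2, with operator
$N(U_j,S_1)$, and choose $e\in\RR^j$ with $y(e)=1$. By Lemma \ref{lem-3.2}, the remaining
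parts form the type of some $N(U',S')$, where $U'$ and $S'$ are defined on $\RR^{k-j}$.
Let $f=0$ and
$$\textstyle F(z,z'):=\big(F_1(z)+\frac12S'(z',z')e,\ U'z'\big)\,.$$
Then $dF$ is block triangular with nilpotent diagonal blocks. For the covector $(y,0)$,
Lemma \ref{lem-3.1} yields $N(U_j\oplus U',S_1\oplus S')$, which has type $\lambda$.

\smallbreak
Denote the pairs so obtained by $(F_\lambda,f_\lambda)$. Choose smooth functions
$\chi_\lambda(x^0)$ with disjoint supports, each equal to $1$ on some interval. The pair
$(\sum\chi_\lambda F_\lambda,\sum\chi_\lambda f_\lambda)$ is admissible, and its metric
realizes every $\lambda$.\qed

\medbreak\noindent{\it Proof of Theorem \ref{thm-1.3}}.
Let $A$ act on $(W,\langle\cdot,\cdot\rangle)$. For $(t,u,v,z)\in\RR^3\times W$, set
$$g_0:=2\,du\circ dv+\langle dz,dz\rangle-\langle Az,z\rangle\,du\circ du,\qquad
g:=dt\circ dt+e^{2t}g_0\,.$$
Up to the curvature symmetries, the non-zero curvatures of the plane wave $g_0$ are
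$R_0(Y,\partial_u,\partial_u,Y')=\langle AY,Y'\rangle$ for $Y,Y'\in W$. The curvature
formula for a warped product gives $\JJ(X)=-g(X,X)\id+E(X)$ on $X^\perp$, where
$$g(E(X)Y,Y')=e^{2t}R_0(Y,X,X,Y')$$
and $R_0$ is extended by zero on $\partial_t$. The operator $E(X)$ kills $X$ and
$\partial_v$. If $du(X)\ne0$, these vectors span a non-degenerate plane. Its orthogonal
complement is identified with $\ker du/\RR\partial_v=\RR\partial_t\oplus W$, and $E(X)$
acts there as $0\oplus du(X)^2A$. Hence $E(X)$ is conjugate to $A\oplus0$. By continuity
it is nilpotent for every $X$, so $g$ is Osserman.

The translations in $u$ and $v$ are isometries of $g$. So are the maps
\begin{align*}
(t,u,v,z)&\mapsto(t-s,\,u,\,e^{2s}v,\,e^sz),\\
(t,u,v,z)&\mapsto\textstyle(t,\,u,\,v-\langle\zeta',z+\frac12\zeta\rangle,\,z+\zeta),
\end{align*}
where $s\in\RR$ and $\zeta=\zeta(u)$ solves $\zeta''=-A\zeta$. Together they act
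transitively, which proves Assertion (1).

Replacing $g$ by $-g$ interchanges $p$ and $q$, so let $p\le q$. If $p\ge2$ and $q\ge3$,
then $W$ is indefinite and we may take $A=\langle\cdot,e\rangle e$ with $e\ne0$ null.
Theorem \ref{thm-1.2} covers $p=q=2$. If $p=0$, self-adjoint operators are
diagonalizable. If $p=1$, an Osserman metric has constant curvature \cite{BBG,GKVa}.\qed

\section{Rigidity of Jordan-Osserman manifolds}\label{sect-4}

In Section \ref{sect-4.1} we factor the curvature through a vector-valued $2$-form. In
Section \ref{sect-4.2} we derive an ordinary differential equation for the Jacobi operator
along a geodesic. We solve it in Section \ref{sect-4.3} to prove Theorem \ref{thm-1.4},
and deduce Theorem \ref{thm-1.5} in Section \ref{sect-4.4}.

The plan of determining the curvature tensor first and then using the Bianchi identity
goes back to \cite{Chi,GSV}. Lemma \ref{lem-4.2} is an indefinite counterpart of
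Nikolayevsky's decomposition \cite[Proposition 3]{Ni2}, whose proof also rests on duality
and general position. Lemma \ref{lem-4.1}(1) is a case of the Raki\'c duality principle
\cite{NR}. Unlike the Riemannian arguments, ours uses no Clifford relations.

Until Section \ref{sect-4.4} we assume the hypotheses of Theorem \ref{thm-1.4}. Set
$$B(X,Y)Z:=R(X,Y)Z-\kappa\{g(Y,Z)X-g(X,Z)Y\},$$
and put $B(X,Y,Z,W):=g(B(X,Y)Z,W)$, $\BB(X):=B(\cdot,X)X$, and $K_X:=\ker\BB(X)$. The rank
of $\BB(X)$ is constant on the spacelike cone and on the timelike cone. Both cones are
open and $\BB$ is polynomial, so the two ranks agree; this is the number $r$. If $r=0$ the
curvature is constant, so we assume $r\ge1$.

\subsection{Factoring the curvature}\label{sect-4.1}
Let $V=T_PM$. A totally null subspace has dimension at most $s:=\min(p,q)$. Hence every
subspace of codimension less than $\max(p,q)$, and in particular of codimension at most
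$3r$, contains a non-null vector. Call $X$ and $Y$ \emph{transversal} if both are non-null
and $K_X+K_Y=V$; this is an open condition. For non-null $X$, the form
$B(\cdot,X,X,\cdot)$ induces a non-degenerate form $h_X$ on the $r$-dimensional space
$H_X:=V/K_X$.

\begin{lemma}\label{lem-4.1}
Let $X$ be non-null.
\begin{enumerate}
\item If $Y\in K_X$, then $X\in K_Y$.
\item There is a bilinear map $\omega_X:K_X\times V\to H_X$, depending smoothly on
$X\in TM$, with $B(Z,Y,Y,Z)=h_X(\omega_X(Y,Z),\omega_X(Y,Z))$. For non-null $Y\in K_X$,
the map $\omega_X(Y,\cdot)$ is onto and has kernel $K_Y$.
\item Let $Y_0$ be non-null, and let $\mathcal{W}\subset K_X$ be a subspace of codimension
at most $2r$ in $V$. The vectors transversal to $Y_0$ are dense in $\mathcal{W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $t$, the forms
$$b(t):=B(\cdot,X+tZ,X+tZ,\cdot)=b_0+tb_1+t^2b_2$$
have constant rank. Given $Y\in K_X$, we can therefore choose a smooth curve
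$Y_t=Y-tC+O(t^2)$ in $\ker b(t)$. Differentiating gives $b_0(C,\cdot)=b_1(Y,\cdot)$. So
the class $\omega_X(Y,Z)$ of $C$ in $H_X$ is well defined, bilinear in $(Y,Z)$, and smooth
in $X$. Furthermore,
$$2tB(X,Y,Y,Z)+t^2B(Z,Y,Y,Z)=b(t)(Y-Y_t,Y-Y_t)=t^2b_0(C,C)+O(t^3),$$
since the first two expressions both equal $b(t)(Y,Y)$. The coefficient of $t$ gives
Assertion (1), and that of $t^2$ gives the identity in Assertion (2). The rest of
Assertion (2) holds because $\BB(Y)$ has rank $r=\dim H_X$.

If a non-null $Y\in\mathcal{W}$ is not transversal to $Y_0$, then
$\omega_X(Y,K_{Y_0})\ne H_X$. So for some $0\ne\alpha\in H_X^*$, the covector
$\alpha(\omega_X(Y,\cdot))$ lies in the $r$-dimensional annihilator of $K_{Y_0}$. For
fixed $\alpha$, the linear map $Y\mapsto\alpha(\omega_X(Y,\cdot))$ has totally null kernel
by Assertion (2). This confines $Y$ to a subspace of dimension at most $s+r$. The union of
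these subspaces over $[\alpha]\in\RR P^{r-1}$ is a semialgebraic set of dimension at most
$s+2r-1$. By Condition (\ref{eqn-1}), this is less than $m-2r\le\dim\mathcal{W}$. As the
non-null vectors are open and dense in $\mathcal{W}$, Assertion (3) follows.
\end{proof}

\begin{lemma}\label{lem-4.2}
Near each point of $M$ there are a vector bundle $H$ of rank $r$, a non-degenerate fiber
metric $h$ on $H$, and a smooth $H$-valued $2$-form $\omega$ such that
\begin{equation}\label{eqn-2}
B(Z,X,X,W)=h(\omega(X,Z),\omega(X,W))\,.
\end{equation}
For non-null $X$, the map $\omega(X,\cdot)$ is onto and has kernel $K_X$.
\end{lemma}

\begin{proof}
Let $X,X'\in V$ be non-null, and let $\mathcal{W}:=K_X\cap K_{X'}$. For non-null
$Y\in\mathcal{W}$, Lemma \ref{lem-4.1}(2) provides a unique isometry
$O(Y):H_{X'}\to H_X$ with
$$\omega_X(Y,\cdot)=O(Y)\,\omega_{X'}(Y,\cdot)\,.$$
Suppose that $Y_0,Y\in\mathcal{W}$ are transversal and that $Y_0+Y$ is non-null. Restrict
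the identity for $Y_0+Y$ to $K_Y$. Since $\omega_{X'}(Y_0,K_Y)=H_{X'}$, we get
$O(Y_0+Y)=O(Y_0)$. By symmetry, $O(Y)=O(Y_0)$. By Lemma \ref{lem-4.1}(3) and continuity,
there is thus a single isometry $O_{XX'}$ with $\omega_X=O_{XX'}\omega_{X'}$ on
$\mathcal{W}\times V$.

Any three kernels share a non-null vector, so $O_{XX'}O_{X'X''}=O_{XX''}$. We may
therefore identify all the $H_X$ with one of them, $H:=H_{X_0}$, in such a way that the
$\omega_X$ agree on overlaps.

Any two vectors of $V$ lie in the span of three non-null vectors $Y_1,Y_2,Y_3$. Choose a
non-null $X\in K_{Y_1}\cap K_{Y_2}\cap K_{Y_3}$. By Lemma \ref{lem-4.1}(1), $K_X$ contains
both given vectors. Hence the $\omega_X$ combine to a bilinear map
$\omega:V\times V\to H$, and Equation (\ref{eqn-2}) follows by polarization. The map is
skew-symmetric because $Y\in K_Y=\ker\omega(Y,\cdot)$ for non-null $Y$.

For smoothness, let $X_0$ be a non-null local vector field, and choose a local frame of
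fields $Y$ transversal to $X_0$. For each of these, $K_{X_0}\cap K_Y$ is a smooth
subbundle; let $X$ be a non-null local section of it. The isometry $O_{X_0X}$ is smooth,
being determined by $\omega_{X_0}(X,\cdot)=O_{X_0X}\omega_X(X,\cdot)$. So
$\omega(Y,\cdot)=O_{X_0X}\omega_X(Y,\cdot)$ is smooth.
\end{proof}

A curvature tensor is determined by its Jacobi operators, so Equation (\ref{eqn-2})
implies
\begin{equation}\label{eqn-3}
\begin{split}
3B(X,Y,Z,W)={}&h(\omega(X,W),\omega(Y,Z))-h(\omega(X,Z),\omega(Y,W))\\
&-2h(\omega(X,Y),\omega(Z,W))\,.
\end{split}
\end{equation}

\subsection{The Bianchi and Ricci identities}\label{sect-4.2}
Since $\nabla B=\nabla R$, we have
\begin{equation}\label{eqn-4}
(\nabla_XB)(Y,Z,\cdot,\cdot)+(\nabla_YB)(Z,X,\cdot,\cdot)+(\nabla_ZB)(X,Y,\cdot,\cdot)=0\,.
\end{equation}
A connection on $H$, coupled with the Levi-Civita connection, will also be denoted by
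$\nabla$. It is not required to preserve $h$.

\begin{lemma}\label{lem-4.3}
There is a connection on $H$ for which $\psi(X,Y,Z):=(\nabla_X\omega)(Y,Z)$ is totally
skew-symmetric.
\end{lemma}

\begin{proof}
Start with any connection. Let $X$ be non-null and let $Y,Z\in K_X$. Evaluate Equation
(\ref{eqn-4}) on $(X,Y)$ and use Equation (\ref{eqn-2}). As
$\omega(X,Y)=\omega(X,Z)=0$, only the first term contributes, and
$$h(\omega(Y,Z),\psi(X,X,Y))=0\,.$$
If $Y$ is transversal to $X$, then $\omega(Y,K_X)=H$, so $\psi(X,X,Y)=0$. By Lemma
\ref{lem-4.1}(3), this holds for all $Y\in K_X$. Hence there is a unique endomorphism
$\Lambda(X)$ of $H$, smooth in the non-null vector $X\in TM$, with
\begin{equation}\label{eqn-5}
\psi(X,X,\cdot)=\Lambda(X)\,\omega(X,\cdot)\,.
\end{equation}

Now let $Y\in V$ be any vector transversal to $X$, and let $Z\in K_Y$. For small $t$,
$$\Lambda(X+tY)\,\omega(X,Z)=\psi(X+tY,X+tY,Z)\,.$$
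The right side is affine in $t$ because $\psi(Y,Y,Z)=0$. Since $\omega(X,K_Y)=H$, the
Hessian of $\Lambda$ at $X$ vanishes on a non-empty open set of directions $Y$, and hence
vanishes. Being homogeneous of degree one, $\Lambda$ agrees with a linear map on an open
subset of $V$. With this linear map, Equation (\ref{eqn-5}) is polynomial and holds on all
of $V$. So $\Lambda$ is a smooth $\operatorname{End}(H)$-valued $1$-form. Subtracting it
from the connection gives $\psi(X,X,\cdot)=0$.
\end{proof}

Fix this connection. Define $h$-self-adjoint operators $L(X)$, linear in $X$, by
$$\nabla_Xh=4h(L(X)\,\cdot,\cdot)\,.$$
Put $\Omega_X:=\omega(X,\cdot)$, let $\Omega_X^*$ be its adjoint with respect to $g$ and
$h$, and put $\TT(X):=\Omega_X\Omega_X^*$. Then $\BB(X)=\Omega_X^*\Omega_X$. So for
non-null $X$, the map $\Omega_X$ identifies $\TT(X)$ with the operator induced by $\BB(X)$
on $V/K_X$.

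\begin{lemma}\label{lem-4.4}
Let $X$ be the velocity of a non-null geodesic $\gamma$, and let $c:=\kappa g(X,X)$. Then
$\Omega_X$ and $K_X$ are parallel along $\gamma$, and $\TT=\TT(X)$ and $L=L(X)$ satisfy
\begin{equation}\label{eqn-6}
\textstyle\TT'=4\TT L,\qquad L'=L^2-\frac13\TT+c\id\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Omega_X'=\psi(X,X,\cdot)=0$, so $K_X$ is parallel. Differentiating the
definition of the adjoint gives $(\Omega_X^*)'=4\Omega_X^*L$, and the first equation
follows.

Let $Y,Z$ be parallel sections of $K_X$, and put $\beta:=\omega(Y,Z)$. Then
$\beta'=\psi(X,Y,Z)$ and $\beta''=(\nabla_X\psi)(X,Y,Z)$. Equations (\ref{eqn-2}) and
(\ref{eqn-3}) yield
\begin{align*}
&(\nabla_XB)(Y,Z,X,W)=\textstyle-\frac23h(4L\beta+\beta',\Omega_XW),\\
&(\nabla_YB)(Z,X,X,W)=(\nabla_ZB)(X,Y,X,W)=-h(\beta',\Omega_XW)\,.
\end{align*}
The three terms sum to zero by Equation (\ref{eqn-4}), and $\Omega_X$ is onto. Hence
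\begin{equation}\label{eqn-7}
\beta'=-L\beta\,.
\end{equation}

Next apply the Ricci identity to $\omega$. The curvature of $H$ acts on $\omega(Z,X)=0$
and drops out, so
$$(\nabla_X\psi)(Y,Z,X)-(\nabla_Y\psi)(X,Z,X)=-\omega(R(X,Y)Z,X)-\omega(Z,R(X,Y)X)\,.$$
The left side is $\beta''$, as $\psi$ is skew-symmetric. By Equation (\ref{eqn-3}),
$R(X,Y)Z\equiv\frac13\Omega_X^*\beta$ modulo $K_X$. Since $\BB(X)Y=0$, we also have
$R(X,Y)X\equiv-cY$ modulo $X$. Therefore
$$\textstyle\beta''=(\frac13\TT-c\id)\beta\,.$$
On the other hand, $\beta''=(L^2-L')\beta$ by Equation (\ref{eqn-7}). At any point of
$\gamma$ we may choose $Y$ transversal to $X$, and then $\beta$ ranges over all of $H$ as
$Z$ varies. This proves the second equation.
\end{proof}

The parallel map $\Omega_X$ identifies $H$ along $\gamma$ with $TM/K_X$, and $h$ with
$h_X$. So $\TT$ and $L$ are defined along the whole of $\gamma$, although $H$ was
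constructed only locally.

\subsection{The eigenvalues}\label{sect-4.3}
Suppose that $L(0)=0$, and put $\TT_0:=\TT(0)$. Let $\theta''+c\theta=0$ with
$\theta(0)=0$ and $\theta'(0)=1$, and work in a parallel frame. The matrix
$$\textstyle G:=\id+\theta^2(\frac13\TT_0-c\id)$$
satisfies $\frac12GG''-\frac14(G')^2=\frac13\TT_0-cG^2$. By substitution and uniqueness,
the solution of Equation (\ref{eqn-6}) is therefore
\begin{equation}\label{eqn-8}
\textstyle\TT=\TT_0\,G^{-2},\qquad L=-\frac12G'G^{-1},
\end{equation}
for as long as $G$ is invertible.

\medbreak\noindent{\it Proof of Theorem \ref{thm-1.4}}.
The space $\{X\in V:L(X)=0\}$ has codimension at most $\frac12r(r+1)$. By Condition
(\ref{eqn-1}) it contains a non-null vector $X$, which we take as the initial velocity of
$\gamma$. If $\mu\in\mathbb{C}$ is an eigenvalue of $\TT_0$, then by Equation
(\ref{eqn-8}),
$$\textstyle\mu\,\{1+\theta(t)^2(\frac13\mu-c)\}^{-2}$$
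is an eigenvalue of $\TT(t)$. It is constant because $(M,g)$ is Osserman, so $\mu=0$ or
$\mu=3c$. The eigenvalues of $\JJ(X)$ on $X^\perp$ thus lie in $\{c,4c\}$, which proves
Assertion (1).

Suppose that the Jacobi operators are diagonalizable, even just over $\mathbb{C}$. For
every non-null $X$, the operator $\TT(X)$ is then diagonalizable and invertible. By
Assertion (1), $\TT(X)=3c\id$ with $c\ne0$. The equation $\TT'=4\TT L$ now forces $L=0$
along every non-null geodesic, so $\BB(X)=\Omega_X^*\Omega_X$ is parallel along it.
Consequently $(\nabla_XR)(\cdot,X)X=0$ for all $X$. By the symmetries of $\nabla R$, this
implies $\nabla R=0$ in any signature (see \cite{Gi}). Assertion (2) follows.

Finally, let $\kappa\ne0$ and let $(M,g)$ be complete. If $p\ne q$, Assertion (3) holds by
\cite{GI2}. If $p=q$, the space $\{L(X)=0\}$ meets both a maximal spacelike and a maximal
timelike subspace non-trivially. We can therefore choose $X$ in it with $c=1$, so that
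$\theta=\sin t$. If $0$ is an eigenvalue of $\TT_0$ of multiplicity $e$, then
$\det G=\cos^{2e}t$ and $\operatorname{Tr}L=e\tan t$ on $[0,\frac\pi2)$. By completeness,
$L$ is smooth at $t=\frac\pi2$, so $e=0$. Thus $\TT_0=3(\id+N)$ with $N$ nilpotent, and
Equation (\ref{eqn-8}) gives
$$\textstyle\frac13\TT(\frac\pi4)-\id=-\frac14N^2(\id+\frac12N)^{-2}\,.$$
The Jordan normal form is constant, so $N^2$ and $N$ have the same rank, whence $N=0$.
The identity $\BB(X)^2=3\kappa g(X,X)\BB(X)$ then holds for all vectors of the same causal
type as $X$. Being polynomial, it holds for all vectors. This proves Assertion (3).\qed

\subsection{The multiplicities}\label{sect-4.4}
Write $m=2^{4a+b}m_0$ with $m_0$ odd and $0\le b\le3$, and put $\nu:=8a+2^b-1$. If
$TS^{m-1}$ has a subbundle of rank $d\le\frac12(m-1)$, then $S^{m-1}$ carries $d$
independent vector fields \cite[Theorem 27.16]{St}, and so $d\le\nu$ \cite{Ad}. This fact
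restricts the multiplicities in Riemannian signature \cite{Chi,Ni2}. By complexifying, we
can apply it in every signature.

\begin{lemma}\label{lem-4.5}
If $(M,g)$ is Osserman and $m>4\nu$, then $\JJ(X)/g(X,X)$ has on $X^\perp$ a real
eigenvalue of algebraic multiplicity at least $m-1-\nu$.
\end{lemma}

\begin{proof}
Identify $T_PM\otimes\mathbb{C}$ with $\mathbb{C}^m$ and its standard bilinear form. The
Osserman condition is a polynomial identity, so it holds on the sphere
$S^{m-1}\subset\RR^m\subset\mathbb{C}^m$. The generalized eigenspaces of $\JJ$ split
$TS^{m-1}\otimes\mathbb{C}$ into an orthogonal sum of non-degenerate subbundles.

The inclusion $O(d)\subset O(d,\mathbb{C})$ is a homotopy equivalence. Hence a complex
bundle with a non-degenerate symmetric form is the complexification of a Euclidean bundle,
which is unique up to isomorphism. It follows that $TS^{m-1}$ itself splits into
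subbundles whose ranks are the multiplicities. So any sum of multiplicities which is at
most $\frac12(m-1)$ is at most $\nu$.

If no multiplicity exceeded $\frac12(m-1)$, each would be at most $\nu$, and some partial
sum would lie in $(\nu,2\nu]$. This is impossible as $2\nu\le\frac12(m-1)$. Thus one
multiplicity exceeds $\frac12(m-1)$. Its eigenvalue is real, and the other multiplicities
sum to at most $\nu$.
\end{proof}

For odd $m$ we have $\nu=0$. Up to scale, the eigenvalues in Theorem \ref{thm-1.3}(1) are
then the only non-nilpotent possibility.

\medbreak\noindent{\it Proof of Theorem \ref{thm-1.5}}.
When the largest power of $2$ dividing $m$ is $1,2,4,\dots,256$, the value of $\nu$ is
$0,1,3,7,8,9,11,15,16$, respectively. It follows that $m\ge8\nu$ and $m>\nu(\nu+1)$
outside the listed dimensions; both inequalities also hold whenever $512$ divides $m$.

An Osserman manifold with diagonalizable Jacobi operators is Jordan-Osserman. Let $\kappa$
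be the eigenvalue given by Lemma \ref{lem-4.5}. Then $r\le\nu$, and Condition
(\ref{eqn-1}) holds because $\max(p,q)\ge\frac12m$. Assertion (1) now follows from Theorem
\ref{thm-1.4}(2). If $p\ne q$, the Jacobi operators of a Jordan-Osserman manifold are
diagonalizable \cite{GI2}, which gives Assertion (2).\qed

\end{document}
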